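# The mixing law of quantum reservoirs holds at every lifetime and amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reservoir computer with a long memory tends to store products of many inputs. Baumann et al. proved that the number of inputs in such a product becomes exponentially distributed if the lifetime diverges, the input amplitude is fixed, and only one direction of the stored covariance is slow. Here we lift these restrictions. We prove a geometric law, with an explicit error, at every lifetime and every amplitude. We also find the limit law for any number of slow directions. It need not be exponential, but the number of inputs is always proportional to the age of the signal. Finally, we show that an amplitude scaled to the lifetime is optimal up to a constant: one shot on $N$ qubits can approach $4N/27$ units of linear memory at arbitrarily long delays, and no reservoir exceeds $2N\ln2$. One shot on a classical reservoir with $q$ states recovers at most $3q^5/T$ units beyond delay $T$. At a fixed size and number of shots, a long memory can therefore be read only if it is coherent.

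## 1 Introduction

A reservoir computer is a driven physical system whose state serves as a record of an input stream, and a trained linear readout extracts from this record what a task needs [1,2]. Dissipation erases old entries [3]. New inputs alter them too, so that the trace of one input turns into a trace of several. This is the trade-off between memory and nonlinearity [4,5]. A quantum reservoir faces a further constraint, because its record has to be inferred from a finite number of shots [6].

Baumann, Fink, Wittmann, Linnhoff-Popien and Stein [7] gave the trade-off a quantitative form. If one input mixes a fraction $s$ of a signal that lives for $t_{\rm mem}$ steps, the number of inputs in the signal becomes exponentially distributed with mean $s\,t_{\rm mem}$. This mixing law is a limit at fixed amplitude, and it assumes a single slow covariance direction. Their second theorem treats an amplitude that falls as $1/\sqrt{t_{\rm mem}}$, for which the number of inputs stays finite. Neither theorem gives the distribution at a finite lifetime or for amplitudes between the two scalings. For several slow directions at fixed amplitude they give one example. They also leave open how the signal scales with the number of qubits.

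Two later works are close to ours. Ref. [8] computes capacities by delay and by order from exact Lyapunov equations, one reservoir at a time. Ref. [9] limits how long a depolarized reservoir remembers a worst-case input history, and a classical reservoir attains the scaling of that limit.

Separations between quantum and classical memories are known for other tasks. The number of states of a classical machine limits its sensitivity to a constant bias [10,11], while a qubit has no such limit [12]. Finding the majority of a random stream needs a growing classical memory [13]. Reproducing the benchmarking decay caused by one qubit can take arbitrarily many classical states, although the signature fades as the separation grows [14]. None of these results bounds the recall of a reservoir delay by delay.

Here we extend the mixing law and determine how much of a long memory a shot can reveal. We make three contributions.

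1. *Writing.* The mixing law needs no limit. It holds with an explicit error at every lifetime and amplitude, and the order of this error is optimal (Sec. 3.1).
2. *Storing.* With any number of slow directions, the signal splits into sectors, and each sector collects inputs at its own constant rate. The exponential law is a special case (Sec. 3.2).
3. *Reading.* With a scaled amplitude, one shot yields a long memory proportional to the number of qubits, which is the best possible scaling. A classical reservoir of fixed size needs a number of shots that grows linearly with the delay (Sec. 3.3).

## 2 Model

We use the setting of Ref. [7]. The inputs $u_t$ are independent and identically distributed, and the $d$ coordinates of the state follow

$$r_t=A(u_t)\,r_{t-1}+b(u_t). \tag{1}$$

Every finite-dimensional quantum reservoir has this form [15]. A stored covariance $X$ evolves under the covariance step $\mathcal TX=\mathbb E[AXA^{\mathsf T}]$. We assume that its spectral radius is below one and write it as $1-1/t_{\rm mem}$, which defines the memory lifetime. The mixing fraction $s$ is the part of the slowest mode of $\mathcal T$ that acquires a new input in one step.

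The stored signal is a sum of orthogonal parts, one for each finite set of inputs [16]. The *order* $D$ of a part is the size of its set. Its *age* $L$ is one plus the delay of its oldest input. A readout makes $D$ and $L$ random variables, by giving each part its share of the total capacity [4]. We also use the *slow weight*, which counts each part by how much of it survives in the long run. Appendix A gives the formulas.

The recall $C_\tau$ is the largest squared correlation of a linear readout with $u_{t-\tau}$. The linear memory capacity at delays of at least $T$ is

$$C_{\ge T}=\sum_{\tau\ge T}C_\tau .$$

**Conventions.** Sections 3.1 and 3.2 use exact expectation values. In Sec. 3.3 the readout is a sum of functions of the outcomes of $n$ shots, which covers features estimated as sample means. There the inputs are random signs or uniform on an interval, as in Ref. [7]. We write $v$ for the input rescaled to mean zero and variance one. Then $v^2\le\kappa$, with $\kappa=1$ for signs and $\kappa=3$ for uniform inputs. All results are analytical.

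## 3 Results

### 3.1 Writing: the mixing law holds at every lifetime

Consider a signal that has already collected $k$ inputs. Under the slow weight it is lost at the rate $1/t_{\rm mem}$, whatever its past. It gains inputs at the rate $s$, apart from a transient that depends on its present direction. The number of inputs still to come is thus almost independent of $k$, which is the mark of a geometric distribution.

Two numbers measure the transients. The *offset* $\zeta$ bounds how many inputs a signal can gain or miss because of its starting direction. The *spreading time* $t_{\rm sp}$ measures how long a readout stays sensitive to that direction. Both follow from one linear equation, Eq. (B1).

> **Theorem 1 (Mixing law at every lifetime, made precise in Appendix B).** Let the slowest covariance mode of a reservoir be nondegenerate and excited by the input, and put $\mu=1+s\,t_{\rm mem}$. Under the slow weight, for every $k\ge0$,
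> $$\bigl|\mathbb E[D-k\mid D>k]-\mu\bigr|\le\zeta,\qquad \bigl|\Pr(D>k)-(1-1/\mu)^k\bigr|\le\frac{2\zeta}{\mu}.$$
> For a readout with $t_{\rm sp}<t_{\rm mem}$, each probability $\Pr(D>k)$ changes by a relative amount of at most $2t_{\rm sp}/(t_{\rm mem}-t_{\rm sp})$.

The theorem contains no small parameter, and the step need not be a reset or close to a rotation. It is informative when $\zeta\ll\mu$ and $t_{\rm sp}\ll t_{\rm mem}$. The mechanism parallels the nearly exponential waiting times for rare events in Markov chains [17].

**All amplitudes.** Let a step consist of a rotation, a turn of amplitude $\eta$ and a leak at rate $\epsilon$, where the rotations and turns share no proper invariant subspace. Whenever $\epsilon/\eta^2\to0$, every readout obeys (Appendix B.3)

$$\mathbb ED=s\,t_{\rm mem}+O(1),\qquad \sup_k\bigl|\Pr(D>k)-e^{-k/(s\,t_{\rm mem})}\bigr|=O\!\left(\frac1{s\,t_{\rm mem}}\right). \tag{2}$$

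At fixed $\eta$ this gives Theorem 1 of Ref. [7], together with the rate of convergence that was observed there numerically. It also covers amplitudes such as $\eta=\epsilon^{1/4}$, where neither theorem of that work applies. Single inputs lose their share for every amplitude with $\eta/\sqrt\epsilon\to\infty$.

**Sharpness.** The qubit of Ref. [7, Appendix C] shows only odd orders to its readout. Its tails at $k=1$ and $k=2$ coincide, while the exponential tails differ by about $1/(s\,t_{\rm mem})$. The order of the error in Eq. (2) cannot be improved.

### 3.2 Storing: the age of a signal sets its order

Symmetries, conserved labels and weakly coupled subsystems make several covariance directions slow at once. The transients of Theorem 1 can then last as long as the memory itself. A law survives if we compare the order of a part with its own age.

> **Theorem 2 (Mixing law for several slow directions, made precise in Appendix C).** Let a quantum reservoir depend smoothly on a leak $\epsilon$ and have a lifetime of order $1/\epsilon$, and let the readout see its slow signal. This signal splits into finitely many sectors with mixing fractions $s_\alpha$. To leading order, the leak moves no signal between sectors. As $\epsilon\to0$, a part in sector $\alpha$ obeys
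> $$D/L\to s_\alpha ,$$
> and Eq. (C1) gives the joint limit law of sector and age.

The theorem contains the law without a reset of Ref. [7, Appendix B.3]. It drops three of its assumptions: that one direction is slow, that the mean step forgets, and that $b$ vanishes with the leak.

**Rotations with a reset.** The age is then exponential in every sector, so $D/t_{\rm mem}$ tends to a mixture of exponentials with means $s_\alpha$. On an irreducible subspace of the rotations $O(u)$, with projector $P$, the mixing fraction is

$$s_\alpha=1-\|(\mathbb EO)P\|_F^2/\operatorname{Tr}P. \tag{3}$$

This is the general form of the two-sector example in Ref. [7].

**Laws that are not exponential.** Let a qubit be reset only after a classical flag has passed through $h$ slow stages, and read it in the last stage. Then $D/(s\,t_{\rm mem})$ tends to a gamma distribution of shape $2h-1$ (Appendix C.3), and

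$$\mathbb ED=(2h-1)\,s\,t_{\rm mem}+O(1). \tag{4}$$

For $h>1$, both the exponential shape and the mean $s\,t_{\rm mem}$ fail. The relative spread is $1/\sqrt{2h-1}$, so the form of the dissipation can concentrate the capacity in a narrow band of orders.

### 3.3 Reading: the scaled amplitude is optimal and needs coherence

A weak input protects single inputs, but each of them leaves a faint trace. At the amplitude $\sqrt\epsilon$ the traces of $1/\epsilon$ inputs add up to a signal of order one, as the qubit of Ref. [7] shows. Qubits with different frequencies store uncorrelated parts of the past, and their capacities add.

> **Theorem 3 (Best long memory per shot, proved in Appendix D).** For every number of qubits $N$ and every delay $T$, the supremum of $C_{\ge T}$ over all reservoirs read with one shot satisfies
> $$\tfrac4{27}N\le\sup C_{\ge T}\le(2\ln2)\,N .$$
> Independent decay with a scaled amplitude approaches the lower bound.

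The upper bound is an application of the Holevo bound [21], in the manner of Nayak's bound for random access codes [22]. Ref. [23] studies Holevo quantities of reservoirs. The lower bound shows that the scaled amplitude comes within a factor of ten of this limit, however distant the inputs are.

**Classical reservoirs.** Ref. [7] notes that its theorems also hold for classical state-affine systems. The coordinates of such a system are exact real numbers. The classical counterpart of $N$ qubits read by sampling is a Markov chain on $q=2^N$ states whose transition probabilities depend on the input. Such a chain cannot keep a signal of order one at long delays.

> **Theorem 4 (Classical sum rule, made precise in Appendix E).** Every classical reservoir with $q$ states, read with $n$ shots, obeys
> $$\sum_{\tau\ge0}(\tau+1)\,C_\tau\le\kappa\,n\,q^5,\qquad\text{and hence}\qquad C_{\ge T}\le\frac{\kappa\,n\,q^5}{T+1}.$$
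> In the first inequality the exponent 5 cannot be replaced by any number below 4.

The bound holds at every amplitude and lifetime, with or without detailed balance. To match what one qubit shows in one shot beyond delay $T$, a classical reservoir needs $nq^5$ to grow at least in proportion to $T$. The decay as $1/T$ is attained. A bit that copies a sign input with probability $\epsilon$ has $C_\tau=\epsilon^2(1-\epsilon)^{2\tau}$, and $\epsilon=1/T$ gives $C_{\ge T}$ of order $1/T$.

**Coherence.** A quantum reservoir that is dephased in a fixed basis after each step is a chain with $q=2^N$. Ref. [7] found for three spins that dephasing in the energy basis destroys the signal. Theorem 4 shows that complete dephasing destroys the readable long memory of every reservoir, in every basis. For sign inputs the same holds whenever the steps break entanglement, with $q=2\cdot16^N$ (Appendix E.3).

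## 4 Conclusion

The mixing law was known as a limit at fixed amplitude with one slow direction. It is the limit of an inequality that holds at every lifetime and amplitude. With several slow directions, the order of a signal is its age times the mixing fraction of its sector, and the dissipation shapes the distribution of the age. Scaling the amplitude to the lifetime gives the largest long memory per shot up to a constant. A classical reservoir of fixed size cannot follow it to long delays.

Three questions remain. The best constant in Theorem 3 is unknown, and so is the best exponent in Theorem 4. Theorem 3 also uses uncoupled qubits, so it does not decide how the signal of the randomly coupled spins of Ref. [7] scales with their number.

## Appendix A: Methods

### A.1 Orders, ages and weights

The maps below act on real symmetric matrices. A matrix is called positive if it is positive semidefinite, and a map is positive if it preserves such matrices. We write $W(X)=\operatorname{Tr}WX$ and mark adjoints with a star. Following Ref. [7], let $\bar A=\mathbb EA$ and

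$$\mathcal BX=\bar AX\bar A^{\mathsf T},\qquad \mathcal KX=\mathbb E[(A-\bar A)X(A-\bar A)^{\mathsf T}],\qquad \mathcal T=\mathcal B+\mathcal K .$$

We assume that $A$ and $b$ have finite second moments. Let $m$ be the stationary mean. The innovation $\xi(u)=A(u)m+b(u)-m$ has mean zero and covariance $V$, and

$$r_t-m=\sum_{j\ge0}A(u_t)\cdots A(u_{t-j+1})\,\xi(u_{t-j}).$$

Splitting each factor into $\bar A$ and $A-\bar A$ gives the orthogonal parts. Every factor raises the age by one, and every factor $A-\bar A$ raises the order by one. The covariances $G_{j,k}$ of age $j$ and order $k$ therefore satisfy

$$\sum_{j,k\ge1}w^{j-1}z^{k-1}G_{j,k}=[1-w(\mathcal B+z\mathcal K)]^{-1}V,\qquad 0\le w,z\le1. \tag{A1}$$

Their sum is $\Sigma=(1-\mathcal T)^{-1}V$. For $G_k=\sum_jG_{j,k}$ we recover the recursion of Ref. [7],

$$(1-\mathcal B)G_1=V,\qquad(1-\mathcal B)G_{k+1}=\mathcal KG_k. \tag{A2}$$

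A weight is a positive matrix $W$ with $W(\Sigma)>0$. It defines $\Pr_W(L=j,D=k)=W(G_{j,k})/W(\Sigma)$. The shares of the capacity of a readout $Mr$ belong to $W=M^{\mathsf T}(M\Sigma M^{\mathsf T})^+M$ [4,7,8].

### A.2 An inversion lemma

Ref. [7] uses the following standard lemma for orthogonal maps. Let 1 be a semisimple eigenvalue of $\mathcal R$, with spectral projector $\Pi$, and let $\mathcal M=1-\mathcal R+\epsilon\mathcal N+o(\epsilon)$. If $\Pi\mathcal N\Pi$ is invertible on the range of $\Pi$, then

$$\epsilon\mathcal M^{-1}=(\Pi\mathcal N\Pi)^{-1}\Pi+o(1). \tag{A3}$$

The error is $O(\epsilon)$ if the remainder in $\mathcal M$ is $O(\epsilon^2)$.

To see this, note that $\mathcal M(\Pi/\epsilon+1-\Pi)$ tends to $\mathcal U=\mathcal N\Pi+1-\mathcal R$. This map is block triangular with invertible diagonal blocks. Hence $\epsilon\mathcal M^{-1}\to\Pi\,\mathcal U^{-1}$ at the stated rate, and $\Pi\,\mathcal U=\Pi\mathcal N\Pi$ identifies the limit.

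## Appendix B: The mixing law at every lifetime

### B.1 Setting and statement

The spectral radius $\lambda=1-1/t_{\rm mem}$ of the positive map $\mathcal T$ is an eigenvalue, with positive eigenvectors $\mathcal TQ=\lambda Q$ and $\mathcal T^*\ell=\lambda\ell$ [26, Ch. 1]. We assume that $\lambda$ is algebraically simple, so that $\ell(Q)>0$, and that $\ell(V)>0$. The slow weight is $\ell$. The mixing fraction is $s=\ell(\mathcal KQ)/\ell(Q)$, as in Ref. [7].

Let $\mathcal V$ be the space of matrices $Z$ with $c_-\ell\le Z\le c_+\ell$ for some real $c_\pm$. The least value of $c_+-c_-$ is the width of $Z$. If $\ell$ is invertible, $\mathcal V$ contains every symmetric matrix. The map $\mathcal T^*$ preserves $\mathcal V$ and has $\lambda$ as a simple eigenvalue there. Every $W\in\mathcal V$ can therefore be written as

$$W=\langle W\rangle\,\ell+(\lambda-\mathcal T^*)Z,\qquad\langle W\rangle=W(Q)/\ell(Q), \tag{B1}$$

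with $Z\in\mathcal V$ unique up to a multiple of $\ell$. This is the analogue of the Poisson equation of a Markov chain. Let $\delta(W)$ be the width of $Z$. Since $0\le\mathcal K^*\ell\le\lambda\ell$, we can define

$$\zeta=\delta(\mathcal K^*\ell),\qquad t_{\rm sp}=\delta(W)/\langle W\rangle .$$

We set $t_{\rm sp}=\infty$ for a weight outside $\mathcal V$ or with $\langle W\rangle=0$.

> **Theorem 1, precise form.** Let $\mu=1+s\,t_{\rm mem}$ and $F_k=\Pr_\ell(D>k)$. For all $k\ge0$:
>
> (a) $|\mathbb E_\ell[D-k\mid D>k]-\mu|\le\zeta$ whenever $F_k>0$.
>
> (b) $|F_k-(1-1/\mu)^k|\le2\zeta/\mu$.
>
> (c) If $t_{\rm sp}<t_{\rm mem}$, then $|\Pr_W(D>k)-F_k|\le2t_{\rm sp}F_k/(t_{\rm mem}-t_{\rm sp})$.

### B.2 Proof

**Step 1: every tail is a stationary covariance.** Let $\Theta_k=\sum_{j>k}G_j$. For $k\ge1$, summing Eq. (A2) gives $(1-\mathcal B)\Theta_k=\mathcal KG_k+\mathcal K\Theta_k$. Hence

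$$(1-\mathcal T)\Theta_k=X_k,\qquad X_0=V,\quad X_k=\mathcal KG_k\ \ (k\ge1).$$

Each $X_k$ is positive. Applying $\ell$ gives $\ell(\Theta_k)=t_{\rm mem}\,\ell(X_k)$.

**Step 2: every tail looks like the slowest mode.** Take $W\in\mathcal V$ and choose $Z$ in Eq. (B1) with $0\le Z\le\delta(W)\ell$. Then

$$W(\Theta_k)-\langle W\rangle\ell(\Theta_k)=Z\bigl((\lambda-\mathcal T)\Theta_k\bigr)=Z(X_k)-Z(\Theta_k)/t_{\rm mem}.$$

By Step 1, both terms on the right lie between 0 and $\delta(W)\ell(\Theta_k)/t_{\rm mem}$. Therefore

$$|W(\Theta_k)-\langle W\rangle\ell(\Theta_k)|\le\delta(W)\,\ell(\Theta_k)/t_{\rm mem}. \tag{B2}$$

For a weight this says $W(\Theta_k)=\langle W\rangle\ell(\Theta_k)(1+\theta_k)$ with $|\theta_k|\le t_{\rm sp}/t_{\rm mem}$. So $\Pr_W(D>k)=F_k(1+\theta_k)/(1+\theta_0)$, which proves (c).

**Step 3: the inputs still to come.** By Step 1,

$$\sum_{j\ge k}\ell(\Theta_j)=\ell(\Theta_k)+t_{\rm mem}\sum_{j>k}\ell(\mathcal KG_j)=\ell(\Theta_k)+t_{\rm mem}\,\ell(\mathcal K\Theta_k).$$

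Apply Eq. (B2) to $W=\mathcal K^*\ell$, which has $\langle W\rangle=s$, and divide by $\ell(\Sigma)$:

$$\sum_{j\ge k}F_j=\mu F_k+e_k,\qquad|e_k|\le\zeta F_k. \tag{B3}$$

The left side is $\mathbb E_\ell\max(D-k,0)$. This proves (a).

**Step 4: the geometric law.** Put $a=1-1/\mu$. Subtracting Eq. (B3) at $k+1$ from Eq. (B3) at $k$ gives $F_{k+1}=aF_k+(e_k-e_{k+1})/\mu$. With $F_0=1$, the solution for $k\ge1$ is

$$\mu\,(F_k-a^k)=a^{k-1}e_0+(1-a)\sum_{j=1}^{k-1}a^{k-1-j}e_j-e_k .$$

The coefficients of $e_0,\dots,e_{k-1}$ are nonnegative and add up to one. The right side is thus at most $2\zeta$ in modulus, which proves (b). ∎

### B.3 Fixed and weak amplitudes

We prove Eq. (2) for families of reservoirs with $\lambda<1$ and $V\ne0$, in two cases.

- *Fixed amplitude.* $A(u)$ converges in mean square to an orthogonal matrix $O(u)$ that is not constant. The only symmetric matrices that commute with almost every $O(u)$ are multiples of the identity. We set $\eta=1$.
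- *Weak amplitude.* As $\eta\to0$, $A(u)=O_0[1+\eta a_1(u)+\eta^2a_2(u)]+o(\eta^2)$ in mean square. Here $O_0$ is orthogonal, $\mathbb Ea_1=0$, $a_1=-a_1^{\mathsf T}\not\equiv0$ and $a_2+a_2^{\mathsf T}=a_1^2$. The only symmetric matrices that commute with $O_0$ and almost every $a_1(u)$ are multiples of the identity.

The second case is the step of Ref. [7, Appendix B.4] with any leak $\epsilon=o(\eta^2)$.

In both cases $\mathcal T^*1=\mathbb EA^{\mathsf T}A=1+o(\eta^2)$. Pairing this with $Q$ gives $\lambda=1+o(\eta^2)$, so $\eta^2t_{\rm mem}\to\infty$. Define

$$\mathcal JX=(\operatorname{Tr}X/d)\,1,\qquad\mathcal M=\lambda-\mathcal T^*+\eta^2\mathcal J .$$

We claim that $\eta^2\mathcal M^{-1}$ converges, and that the limit and its adjoint both fix the identity matrix.

At fixed amplitude, $\mathcal M$ tends to a map with the quadratic form $\frac12\mathbb E\|[O,X]\|_F^2+(\operatorname{Tr}X)^2/d$. This form is positive definite, so the map is invertible. Both it and its adjoint fix the identity.

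At weak amplitude, $\mathcal T=\mathcal R(1-\eta^2\mathcal G)+o(\eta^2)$, where

$$\mathcal RX=O_0XO_0^{\mathsf T},\qquad\mathcal GX=-\mathbb E[a_1Xa_1^{\mathsf T}+a_2X+Xa_2^{\mathsf T}].$$

Here $\mathcal G1=\mathcal G^*1=0$ and $\operatorname{Tr}X\mathcal GX=\frac12\mathbb E\|[a_1,X]\|_F^2$. So $\mathcal G^*+\mathcal J$ has a positive definite quadratic form on the fixed points of $\mathcal R$. Equation (A3), with $\eta^2$ as the small parameter, proves the claim.

Every solution of $\mathcal T^*X=\lambda X$ equals $(\operatorname{Tr}X/d)\,\eta^2\mathcal M^{-1}1$. Hence $\ell$ is unique up to a factor and can be scaled so that $\ell\to1$. In the same way $Q\to1$. Then $\ell(Q)>0$ excludes a Jordan chain, and $\ell(V)>0$, so Theorem 1 applies.

The traceless solution of Eq. (B1) is $Z=\mathcal M^{-1}(W-\langle W\rangle\ell)$. Thus $\delta(W)=O(\|W\|/\eta^2)$. Since $\mathcal K=O(\eta^2)$, we get $\zeta=O(1)$. Since $Q\to1$, we get $t_{\rm sp}=O(\eta^{-2})$, uniformly over all weights.

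Finally, $s/\eta^2$ tends to $1-\|\mathbb EO\|_F^2/d$ or to $\mathbb E\|a_1\|_F^2/d$, and both are positive. Parts (b) and (c) give the geometric law with error $O(1/\mu)$. The geometric and exponential tails also differ by $O(1/\mu)$. Summing (c) over $k$ and using (a) at $k=0$ gives the mean. ∎

## Appendix C: Several slow directions

### C.1 Setting and statement

We assume:

1. $A(u)=A_0(u)+\epsilon A_1(u)+O(\epsilon^2)$ in mean square, so that $\mathcal T=\mathcal T_0+\epsilon\mathcal T_1+O(\epsilon^2)$. The number 1 is a semisimple eigenvalue of $\mathcal T_0$, with spectral projector $\Pi$.
2. For small $\epsilon>0$ the spectral radius of $\mathcal T$ is below one, and $t_{\rm mem}=O(1/\epsilon)$.
3. After division by a positive number, which changes no share, $V=V_0+O(\epsilon)$. The limit of $\epsilon M\Sigma M^{\mathsf T}$ is invertible.

For quantum reservoirs semisimplicity is automatic, because products of channels are uniformly bounded. Condition 3 is the writing and readout condition of Ref. [7].

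Let $\mathsf L=-\Pi\mathcal T_1\Pi$ on the range of $\Pi$, and let $\mathcal K_0$ be $\mathcal K$ at $\epsilon=0$. Let $W_0$ be the limit of $W_\epsilon=M^{\mathsf T}(\epsilon M\Sigma M^{\mathsf T})^{-1}M/\operatorname{rank}M$.

> **Theorem 2, precise form.** On the range of $\Pi$, the map $\mathsf S=\Pi\mathcal K_0\Pi$ is diagonalizable, $\mathsf S=\sum_\alpha s_\alpha\Pi_\alpha$, with distinct $s_\alpha\in[0,1]$. The projectors $\Pi_\alpha$ are positive maps, add up to $\Pi$ and commute with $\mathsf L$. As $\epsilon\to0$, the pair $(\epsilon L,\epsilon D)$ converges in distribution to $(x,s_\alpha x)$, where $(\alpha,x)$ has the density
> $$f_\alpha(x)=W_0\bigl(e^{-x\mathsf L}\,\Pi_\alpha V_0\bigr),\qquad x>0. \tag{C1}$$
> Moreover, $\mathbb ED=\epsilon^{-1}\sum_\alpha s_\alpha\int_0^\infty xf_\alpha(x)\,dx+O(1)$.

### C.2 Proof

We treat $\mathcal K$ and $\mathcal B$ like the click and no-click maps of a quantum counter. Constant count rates within invariant sectors are known for such counters and for open quantum walks [18,19]. The commutation argument in Step 2 is standard for channels with a faithful fixed point [20]. Our map does not preserve the trace, and the leak acts on the time scale of the counting. Steps 1 and 3 deal with these two points.

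**Step 1: removing what decays.** By condition 2 and continuity, $\mathcal T_0$ has spectral radius one. So $\Pi=\lim_{w\uparrow1}(1-w)\sum_jw^j\mathcal T_0^j$ is a positive map.

Put $Q_0=\Pi1$ and $\Lambda=\Pi^*1$, and let $R$ be the range of $Q_0$. Every fixed point of $\mathcal T_0$ lies between two multiples of $Q_0$, and so is supported on $R$. Likewise, every fixed point of $\mathcal T_0^*$ annihilates $\ker\Lambda$. The identities $\mathbb EA_0Q_0A_0^{\mathsf T}=Q_0$ and $\mathbb EA_0^{\mathsf T}\Lambda A_0=\Lambda$ show that $A_0$ preserves $R$ and $\ker\Lambda$ almost surely.

Give $H=R/(R\cap\ker\Lambda)$ the inner product $\Lambda$. Let $\hat A$ and $\hat Q$ be the images of $A_0$ and $Q_0$ in an orthonormal basis of $H$. Then $\hat Q$ is positive definite and

$$\mathbb E\hat A^{\mathsf T}\hat A=1,\qquad\mathbb E\hat A\hat Q\hat A^{\mathsf T}=\hat Q .$$

Call a symmetric matrix $C$ on $H$ invariant if $\mathbb E\hat A^{\mathsf T}C\hat A=C$. A fixed point $W$ of $\mathcal T_0^*$, restricted to $R$ as a quadratic form, defines an invariant matrix $\hat W$. Since $W(X)=W(\Pi X)$ and $\Pi X$ is supported on $R$, the matrix $W$ is determined by $\hat W$, and it is positive whenever $\hat W$ is.

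Every invariant $C$ arises in this way. Lift it to $R$, extend it to any quadratic form on $\mathbb R^d$, and apply $\Pi^*$. The last operation leaves the restriction to $R$ unchanged.

**Step 2: the sectors.** For invariant $C$,

$$\mathbb E\,[C,\hat A]^{\mathsf T}[C,\hat A]=\mathbb E\hat A^{\mathsf T}C^2\hat A-C^2 .$$

The right side has zero trace against $\hat Q$. So $C$ commutes with $\hat A$, and hence with $\hat A^{\mathsf T}$, almost surely. Conversely, every symmetric matrix that commutes with $\hat A$ is invariant.

Let $Y=1-(\mathbb E\hat A)^{\mathsf T}\mathbb E\hat A$, so that $0\le Y\le1$. Let $S$ be the image of $Y$ under the map that $\Pi^*$ induces on $H$. Then $S$ is invariant and $0\le S\le1$.

The map induced by $\mathcal K_0^*$ sends an invariant $C$ to $CY$. The factor $C$ can be pulled out of each further application of $\mathcal T_0^*$. Hence $\mathsf S^*$ acts as $C\mapsto CS$. The result is symmetric, so $S$ commutes with every invariant matrix.

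Let $S=\sum_\alpha s_\alpha P_\alpha$ be the spectral decomposition. Each $P_\alpha$ is a polynomial in $S$. The maps $C\mapsto P_\alpha C=P_\alpha CP_\alpha$ are therefore positive, complementary projectors on the invariant matrices. By Step 1 they define positive projectors on the fixed points of $\mathcal T_0^*$. Composing them with $\Pi^*$ and taking adjoints gives the $\Pi_\alpha$.

**Step 3: the leak respects the sectors.** Let $\alpha\ne\beta$. Take a positive $W$ in the range of $\Pi_\alpha^*$ and a positive $X$ in the range of $\Pi_\beta$. Such matrices span these ranges. We have

$$0=W(X)=W(\mathcal T_0X)=\mathbb E\|W^{1/2}A_0X^{1/2}\|_F^2,$$

so $WA_0X=0$ almost surely. Then $W(\mathcal T_1X)=2\,\mathbb E\operatorname{Tr}(WA_0XA_1^{\mathsf T})=0$. Thus $\Pi_\alpha\mathsf L\Pi_\beta=0$, whatever $A_1$ is.

**Step 4: the limit.** The eigenvalues of $\mathcal T$ near 1 are $1-\epsilon\gamma+o(\epsilon)$, where $\gamma$ runs over the eigenvalues of $\mathsf L$ [27, Sec. II.5]. By condition 2, every $\gamma$ has a positive real part.

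Put $w=e^{-\epsilon\sigma}$ and $z=e^{-\epsilon\theta}$ with $\sigma,\theta\ge0$. Then

$$1-w(\mathcal B+z\mathcal K)=1-\mathcal T_0+\epsilon(\sigma\mathcal T_0-\mathcal T_1+\theta\mathcal K_0)+O(\epsilon^2).$$

By Eq. (A3), $\epsilon$ times its inverse is $(\sigma+\mathsf L+\theta\mathsf S)^{-1}\Pi+O(\epsilon)$. At $\sigma=\theta=0$ this gives $W_\epsilon=W_0+O(\epsilon)$. Since $W_\epsilon(\epsilon\Sigma)=1$, Eq. (A1) and Step 3 yield

$$\mathbb E\,e^{-\epsilon\sigma(L-1)-\epsilon\theta(D-1)}=\sum_\alpha\int_0^\infty e^{-(\sigma+\theta s_\alpha)x}f_\alpha(x)\,dx+O(\epsilon).$$

The map $(\sigma+\mathsf L)^{-1}\Pi$ is a limit of positive maps, and so is $e^{-x\mathsf L}\Pi=\lim_j(1+x\mathsf L/j)^{-j}\Pi$. Hence $f_\alpha\ge0$, and $\sigma=\theta=0$ shows that the total mass is one. Convergence of the Laplace transforms gives convergence in distribution.

At $\sigma=0$ the estimate of the inverse is uniform for complex $\theta$ in a small disk around zero. By Cauchy's estimate, its derivative at zero also has error $O(\epsilon)$. This gives the mean. ∎

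### C.3 The two examples

If $A_0=O$ is orthogonal, then $H=\mathbb R^d$. The projector $P$ onto an irreducible subspace is invariant, so $S$ preserves that subspace. The eigenspaces of $S$ are preserved by $O$, so $S$ is a scalar there. Since $\Pi P=P$, we have $\operatorname{Tr}PS=\operatorname{Tr}PY$, which is Eq. (3). A reset with probability $\epsilon$ has $\mathsf L=2$, so each $f_\alpha$ is proportional to $e^{-2x}$.

For Eq. (4), take qubit rotations and a reset state that satisfy conditions (1) to (3) of Ref. [7]: the mean rotation has spectral radius below one, the rotations are irreducible, and the input changes the stationary state at first order in the reset probability. A flag advances cyclically through $h$ values, with probability $\epsilon$ per step. The qubit is reset when the flag returns to its first value, and is rotated otherwise.

The flag populations are uniform and independent of the input, so we drop these coordinates. On the $h$ Bloch vectors weighted by the flag,

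$$A=O(u)\otimes[1-\epsilon(1-J)],$$

where $J$ is the nilpotent shift $e_j\mapsto e_{j+1}$. Hence $t_{\rm mem}=1/(2\epsilon-\epsilon^2)$. The mean in stage $j$ is $O(\epsilon^j)$, so $\Pi V_0$ is a positive multiple of $1\otimes e_1e_1^{\mathsf T}$. On matrices $1\otimes X$ the map $\mathsf S$ multiplies by $s=1-\|\mathbb EO\|_F^2/3$. A readout of stage $h$ therefore has

$$f(x)\propto\bigl(e_h^{\mathsf T}e^{-x(1-J)}e_1\bigr)^2\propto x^{2h-2}e^{-2x},$$

which is the stated gamma law.

## Appendix D: One shot on $N$ qubits

**The upper bound.** Both input laws satisfy $\mathbb Ee^{\theta v}\le e^{\theta^2/2}$. The relative entropy of another law $P$ with respect to the input law is at least $\theta\,\mathbb E_Pv-\ln\mathbb Ee^{\theta v}$ for every $\theta$ [28, Ch. 4]. Choosing $\theta=\mathbb E_Pv$ bounds it below by $\frac12(\mathbb E_Pv)^2$.

Apply this to the law of an input given the measurement outcome $y$:

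$$C_\tau\le\mathbb E\bigl(\mathbb E[v_{t-\tau}\mid y]^2\bigr)\le2I(u_{t-\tau};y).$$

The inputs are independent, so these mutual informations add up to at most the information between $y$ and the whole history. A measurement on $N$ qubits yields at most $N\ln2$ of it [21].

**The reservoir.** Choose distinct angles $\omega_1,\dots,\omega_N$ in $(0,\pi)$. In each step qubit $j$ is rotated about $Y$ by $\sqrt\epsilon\,v$, then about $Z$ by $\omega_j$, and then decays towards $+Z$ with probability $\epsilon$. The shot measures $X$ on every qubit. Each qubit is a detuned variant of those in Refs. [7,12].

**One qubit.** Let $c=\mathbb E\cos(\sqrt\epsilon\,v)=1-\epsilon/2+O(\epsilon^2)$. The input law is symmetric, so the mean Bloch vector points along $Z$. Its length is $m_z=\epsilon/[1-(1-\epsilon)c]\to2/3$.

Let $R_\omega$ be the rotation of the $XY$ plane. The covariance of the planar part of the Bloch vector with $v_{t-\tau}$ is $B^\tau\beta$, where

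$$B=\sqrt{1-\epsilon}\,R_\omega\operatorname{diag}(c,1),\qquad\beta=\sqrt{1-\epsilon}\;m_z\,\mathbb E[v\sin(\sqrt\epsilon\,v)]\,R_\omega e_x .$$

Thus $|\beta|^2=\frac49\epsilon+o(\epsilon)$.

The matrix $G=\sum_\tau B^\tau\beta(B^\tau\beta)^{\mathsf T}$ has trace at most one by Bessel's inequality, and it obeys $G=BGB^{\mathsf T}+\beta\beta^{\mathsf T}$. Every limit point of $G$ as $\epsilon\to0$ commutes with $R_\omega$, and so is a multiple of the identity. The trace of the same equation gives $2G_{xx}+G_{yy}\to4/9$. Hence $G_{xx}\to4/27$. The first $T$ delays contribute at most $T|\beta|^2$, which tends to zero.

**Adding the qubits.** Each outcome has mean zero and variance one. Given the inputs, the qubits are in a product state. The covariance of outcomes $i\ne j$ is thus an entry of the second-moment matrix $K$ between their planar Bloch vectors.

Stationarity gives $K=R_{\omega_i}KR_{\omega_j}^{\mathsf T}+O(\sqrt\epsilon)$. None of the numbers $e^{\pm i\omega_i\pm i\omega_j}$ equals one, so $K\to0$. The covariance matrix $\Gamma$ of the outcomes tends to the identity. With $c_\tau$ the covariance of the outcomes with $v_{t-\tau}$,

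$$C_{\ge T}=\sum_{\tau\ge T}c_\tau^{\mathsf T}\Gamma^{-1}c_\tau\to\tfrac4{27}N .\qquad∎$$

## Appendix E: The classical sum rule

### E.1 Setting and statement

A classical reservoir moves from state $x$ to state $x'$ with probability $P_u(x,x')$. We assume that it forgets its initial state on average: every row of $P^j$, with $P=\mathbb EP_u$, converges to the same distribution $p$. States with $p(x)=0$ are never visited in the stationary regime, and we delete them. Then $P$ is irreducible and aperiodic. A single state recalls nothing, so let $q\ge2$.

Given the input history, the $n$ shots are independent samples of the state $X_t$.

> **Theorem 4, precise form.** Let $v$ be any function of one input with mean zero, variance one and $v^2\le\kappa$. Let $C_\tau$ be the largest squared correlation of $v_{t-\tau}$ with an estimate $\sum_{i=1}^nf_i(X_t^{(i)})$. Then $\sum_\tau(\tau+1)C_\tau\le\kappa nq^5$.

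### E.2 Proof

We bound the response of the chain at all frequencies and then use that this response is a rational function of low degree. At frequency zero, bounds by the number of states are known [10,11]. Step 3 adapts the invariant polygons that Dmitriev and Dynkin used for the eigenvalues of stochastic matrices [24]. Step 5 is in the spirit of Spijker's lemma [25].

**Step 1: one shot suffices.** Let $f$ be the average of the $f_i$. The estimate has the covariance $n\operatorname{Cov}(v_{t-\tau},f(X_t))$ with the target. Conditioning on the inputs and using convexity of the variance shows that its variance is at least

$$n^2\operatorname{Var}\mathbb E[f\mid\text{inputs}]+n\,\mathbb E\operatorname{Var}(f\mid\text{inputs})\ge n\operatorname{Var}f(X_t).$$

So $n$ shots raise each $C_\tau$ by at most a factor $n$, and we may take $n=1$. Then

$$C_\tau=\sum_yp(y)\,h_\tau(y)^2,\qquad h_\tau(y)=\mathbb E[v_{t-\tau}\mid X_t=y]=\frac{(pP'P^\tau)(y)}{p(y)},$$

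with $P'=\mathbb E[vP_u]$. The rows of $P'$ sum to zero, and $|P'|\le\sqrt\kappa\,P$ entrywise.

Fix $y$ and define the response

$$F(z)=\sum_{\tau\ge0}h_\tau(y)z^{\tau+1}=\sum_x\frac{p(x)}{p(y)}\,z\,(P'g)(x),\qquad g=(1-zP)^{-1}e_y. \tag{E1}$$

The row vector $pP'$ has sum zero. Such vectors form a space of dimension $q-1$, on which $P$ has all its eigenvalues inside the unit circle. So $F$ is rational of degree at most $q-1$ and has no pole in the closed unit disk. Until Step 5, let $|z|=1$ and let $z$ not be a root of unity.

**Step 2: splitting at the visits to one state.** Fix $x$. Start the chain $P$ in $x'$, and let $\sigma\ge0$ be the first time it is in $x$. Define

$$\psi(x')=\mathbb E_{x'}z^\sigma,\qquad\phi(x')=\mathbb E_{x'}\sum_{0\le j<\sigma}z^j\,1[X_j=y].$$

Then $g=\phi+g(x)\psi$. Indeed, both sides agree at $x$ and solve $g=e_y+zPg$ at all other states. That system has a unique solution, because $P$ without the state $x$ has spectral radius below one.

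The mean number of visits to $y$ in one cycle from $x$ back to $x$ is $p(y)/p(x)$ [29, Sec. 1.7]. Hence

$$\delta_{xy}+(P|\phi|)(x)\le p(y)/p(x). \tag{E2}$$

Put $\chi=1-z\psi$. The equation for $g$ at $x$ reads $g(x)\,(P\chi)(x)=\delta_{xy}+z(P\phi)(x)$. So

$$|g(x)|\,|(P\chi)(x)|\le p(y)/p(x). \tag{E3}$$

**Step 3: the values of $\chi$ cannot cancel.** We show that

$$|(P\chi)(x)|\ge\sin(\pi/2q)\,(P|\chi|)(x). \tag{E4}$$

The $q$ points $\psi(x')$ lie in the closed unit disk. They satisfy $\psi(x)=1$, and $\psi(x')=z(P\psi)(x')$ for $x'\ne x$.

Call a complex number $e$ of modulus one *free* if $\operatorname{Re}[\bar e\,\psi(x')]\le\cos(\pi/q)$ for every $x'$. A free number exists: the arguments of the nonzero points leave a gap of at least $2\pi/q$, and its midpoint is free.

If $e$ is free, the relation $\psi=zP\psi$ shows that $ze$ meets the condition at every $x'\ne x$. So $ze$ is free unless $\operatorname{Re}(ze)>\cos(\pi/q)$. The powers of $z$ are dense in the circle, so repeated multiplication reaches this exception. We obtain a number $e'=ze$, with $e$ free, such that

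$$\operatorname{Re}[\bar e'z\psi(x')]\le\cos(\pi/q)<\operatorname{Re}\bar e'\qquad\text{for all }x'.$$

The chord with endpoints $e'e^{\pm i\pi/q}$ therefore separates the point 1 from all points $z\psi(x')$. Every segment from 1 to such a point meets the chord. By the inscribed angle theorem, the chord subtends the angle $\pi-\pi/q$ at 1. So all values of $\chi$ lie in a sector of this opening with its tip at zero. Projecting onto the bisector of the sector gives Eq. (E4).

**Step 4: the response is bounded.** The rows of $P'$ sum to zero, so

$$z(P'g)(x)=z(P'\phi)(x)-g(x)\,(P'\chi)(x).$$

By Eqs. (E2) to (E4), its modulus is at most $\sqrt\kappa\,[1+1/\sin(\pi/2q)]\,p(y)/p(x)$. Equation (E1) gives

$$|F(z)|\le F_{\max}=\sqrt\kappa\,q\,[1+1/\sin(\pi/2q)].$$

**Step 5: counting the area.** By continuity and the maximum principle, $|F|\le F_{\max}$ on the whole unit disk. Unless $F$ vanishes identically, it takes each value at most $q-1$ times. The area of the image of the disk, counted with multiplicity, is therefore

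$$\pi\sum_\tau(\tau+1)h_\tau(y)^2=\int_{|z|<1}|F'(z)|^2\,d^2z\le(q-1)\,\pi F_{\max}^2 .$$

For $q\ge3$ we have $\sin(\pi/2q)\ge3/(2q)$, so $F_{\max}\le\sqrt\kappa\,q^2$. For $q=2$ we have $F_{\max}^2=4\kappa(1+\sqrt2)^2<32\kappa$. In both cases $(q-1)F_{\max}^2\le\kappa q^5$. Averaging over $y$ with the weights $p(y)$ completes the proof. ∎

### E.3 The exponent and incoherent quantum reservoirs

**The exponent is at least four.** Take sign inputs and $q=3a$ states with $a\ge2$. They are the sites $0,\dots,2a-1$ of a ring and marked copies $1',\dots,a'$, and we write $0'=0$. The moves are:

- An unmarked site $j\ne0$ moves to $j+1$.
- From $j'$ with $j<a$, the input $+1$ leads to $(j+1)'$ and the input $-1$ to $j+1$.
- From $a'$ the chain moves to $a+2$ with probability $\epsilon$, and to $a+1$ otherwise.

A round takes $2a$ or $2a-1$ steps, so the chain is aperiodic.

Put $\delta=2^{-a}\epsilon$, and let $\beta$ be the root of $\beta^{2a}=1+\delta(\beta-1)$ that tends to $e^{i\pi/a}$ as $\epsilon\to0$. Substitution shows that $Pf=\beta f$ for

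$$f(j)=\beta^j\ \ (1\le j\le2a),\qquad f(j')=\beta^j[1+2^j\delta(\beta-1)]\ \ (1\le j\le a),$$

where site $2a$ is site 0. With $p(j')=2^{-j}p(0)$ we find

$$\mathbb E[v_{t-\tau}f(X_t)]=\beta^\tau pP'f=p(0)\,\delta\,\beta^{\tau+1}(\beta^a-1).$$

By the Cauchy–Schwarz inequality, its squared modulus is at most $C_\tau\,\mathbb E|f|^2$. As $\epsilon\to0$, we have $p(0)\to1/(2a)$, $\mathbb E|f|^2\to1$ and $(1-|\beta|^2)/\delta\to[1-\cos(\pi/a)]/a$. Summing the series gives, for one shot,

$$\liminf_{\epsilon\to0}\sum_\tau(\tau+1)C_\tau\ge[1-\cos(\pi/a)]^{-2}\ge4\,(q/3\pi)^4 .$$

**Steps that break entanglement.** Such a step has a separable Choi state. Equivalently, it measures the system and prepares a state that depends on the outcome [30]. By Carathéodory's theorem, $16^N$ outcomes suffice for $N$ qubits.

For sign inputs, the latest input and the latest outcome form a classical reservoir with at most $2\cdot16^N$ states. It forgets its initial state because the mean channel does. Every shot is a noisy function of this classical state. Averaging out the extra noise keeps the covariance of an estimate with the input and does not raise its variance. Theorem 4 therefore applies.
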